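\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\T}{\mathsf{T}}
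\newcommand{\de}{:=}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Alt}{Alt}

\title{On the polynomial reconstruction problem for almost all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polynomial deck, graph reconstruction, walk matrix, cokernel, random alternating matrix}
\subjclass[2020]{05C50, 05C60, 05C80, 60B20}

\begin{document}

\begin{abstract}
We prove that almost every graph is determined up to isomorphism by the characteristic polynomials of its vertex-deleted subgraphs.
In particular, Cvetkovi\'c's polynomial reconstruction problem from 1973 has a positive answer for almost all graphs.
The proof confines the difference between two graphs with the same polynomials to a finite $\bbZ[x]$-module, and studies that module for a uniform random alternating matrix over $\bbF_2$.
The method also gives a polynomial-time reconstruction algorithm, a sufficient condition based on the walk matrix, and an answer to a question of Spier.
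\end{abstract}
\maketitle

\section{Introduction}
The reconstruction conjecture of Kelly and Ulam asserts that a graph on $n\geq 3$ vertices is determined by its vertex-deleted subgraphs.
Cvetkovi\'c proposed a spectral counterpart in 1973, now called the \emph{polynomial reconstruction problem} \cite{gutman1975,sciriha2023}.
It asks whether the characteristic polynomial of such a graph is determined by the characteristic polynomials of its vertex-deleted subgraphs.
The latter sum to the derivative of the former, so only the constant term is in question.

The problem is still open.
The answer is positive for regular graphs, trees, unicyclic graphs, and graphs on at most ten vertices \cite{cvetkovic1998,gutman1975,simic2007}; further classes are surveyed by Sciriha and Stani\'c \cite{sciriha2023}.
To our knowledge, however, it has not been established for a positive fraction of all graphs.
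The situation is different for the conjecture of Kelly and Ulam, which M\"uller \cite{muller1976} proved for almost all graphs in 1976; see also Bollob\'as \cite{bollobas1990}.
Those proofs align different subgraphs along a large common part, and this is not possible when only spectra are given.

More is known if additional data is supplied.
Tutte \cite{tutte1979} recovered the characteristic polynomial from the subgraphs themselves, and Hagos \cite{hagos2000} did so from the spectra of the subgraphs together with those of their complements.
Spier \cite{spier2025} showed that the data used by Hagos suffices to reconstruct almost every graph efficiently.
In the original setting, the strongest results for general graphs that we are aware of concern the residue of the constant term modulo $2$ or $4$; they are due to Ji, Tang, Wang, and Zhang \cite{ji2024} and to Spier \cite{spier2025}.

This paper settles the problem for almost all graphs.
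We show that the given polynomials typically determine not only the missing coefficient but the entire graph.
The results are stated in Section~\ref{sec: Results}.
Section~\ref{sec: Approach} describes the method, which adapts a framework of Lvov and Van Werde \cite{lvov2026}, and Section~\ref{sec: Outline} gives an outline.

\subsection{Reconstruction from the polynomial deck}\label{sec: Results}
All graphs are simple and undirected.
Let $G$ be a graph on $[n]\de\{1,\ldots,n\}$ with adjacency matrix $\bA$, and write $\varphi_G(x)\de\det(x\bI-\bA)$.

\begin{definition}
The \emph{polynomial deck} of $G$ is the multiset $\{\varphi_{G-i}: i\in[n]\}$.
We say that $G$ is \emph{determined by its polynomial deck} if every graph with the same polynomial deck is isomorphic to $G$.
\end{definition}

\subsubsection{Random graphs}
Our main result is the following.

\begin{theorem}\label{thm: Main}
Let $G$ be chosen uniformly at random from all graphs on $[n]$.
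Then,
\begin{equation}\label{eq: Main}
\bbP\bigl(G \textnormal{ is determined by its polynomial deck}\bigr) = 1 - O\bigl(2^{-\sqrt{n}/9}\bigr).
\end{equation}
In particular, the polynomial reconstruction problem has a positive answer for almost all graphs.
Moreover, there is a deterministic polynomial-time algorithm that, with probability $1-o(1)$, outputs a graph isomorphic to $G$ when given the polynomial deck of $G$.
\end{theorem}

Nothing is assumed about the competing graph in \eqref{eq: Main}.
Compared with the algorithm of Spier \cite{spier2025}, no information on complements is needed.

Xiang \cite{xiang2026} recently proved that almost every graph is determined by its own spectrum together with that of its complement.
That theorem does not apply here, since neither spectrum is part of the data.
For the same reason, Theorem~\ref{thm: Main} would not follow from Haemers' conjecture that almost all graphs are determined by their spectrum.

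\subsubsection{Individual graphs}
The proof also gives deterministic statements.
Let $\one$ be the all-ones vector and let $\bW \de [\one,\bA\one,\ldots,\bA^{n-1}\one]$ be the \emph{walk matrix}.
The number $\eta(G) \de 2^{-\lfloor n/2\rfloor}\det(\bW)$ is always an integer.
Wang \cite{wang2017} proved that $G$ is determined by the spectra of $G$ and its complement if $\eta(G)$ is odd and square-free.
Square-freeness plays no role for the polynomial deck:

\begin{theorem}\label{thm: Criterion}
Let $G$ be a graph on $n\geq 3$ vertices for which $\eta(G)$ is odd.
If $n\equiv 2\bmod 4$, assume also that the number of edges is odd.
Then, $G$ is determined by its polynomial deck.
\end{theorem}

The assumption on the edges is only used to recover the parity of $\varphi_G(0)$.
It can be dropped by invoking the result of \cite{ji2024,spier2025} that this parity is determined by the polynomial deck for all $n\geq 3$.
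We retain it to keep the proofs self-contained.

Spier \cite{spier2025} showed that the polynomial deck determines $\varphi_G$ modulo $4$ if $n$ is even, or if $\bW$ has rank less than $\lceil n/2\rceil$ over $\bbF_2$.
The remaining case was posed there as an open problem.
It is covered by the next result.

\begin{theorem}\label{thm: ModFour}
Let $n\geq 3$ be odd.
If two graphs $G$ and $H$ on $n$ vertices have the same polynomial deck, then $\varphi_G\equiv\varphi_H \bmod 4$.
\end{theorem}

\subsection{Two-step approach based on modules at the prime 2}\label{sec: Approach}
Lvov and Van Werde \cite{lvov2026} predict how often sufficient conditions for spectral characterization hold.
They translate each condition into a property of the $\bbZ[x]$-module $\coker(\bA-x\bI)$, and then compute the probability of that property in a Haar ensemble by using invariance.
We take the same two steps.

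\begin{enumerate}
\item
By an identity of Jacobi, the product $\varphi_{G-i}\varphi_{G-j}$ is the square of an entry of $\adj(x\bI-\bA)$ modulo $\varphi_G$.
Square roots are ambiguous up to signs, but signs are invisible modulo $2$, and a graph is determined by $\bA\bmod 2$.
Unfortunately, $\varphi_G$ or $x\varphi_G$ is itself a square modulo $2$, so that reduction modulo $2$ loses half of the information.
We therefore work modulo $4$, where Jacobi's identity becomes an $\bbF_2$-linear equation.
It follows that any remaining ambiguity lies in an explicit module $\cU(G)$, which is dual to a finite quotient of $\coker(\bA-x\bI)$; see Proposition~\ref{prop: Confinement}.

\item
For a uniform random graph, $\bA\bmod 2$ is Haar distributed on the alternating matrices over $\bbF_2$.
Thus, the tractable ensemble is here the true one and no universality argument is required.
The module $\cU(G)$ is defined using walk counts modulo $4$, but we can express these as values of quadratic forms over $\bbF_2$.
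Invariance then gives an exponential tail for the dimension of $\cU(G)$ in Proposition~\ref{prop: Tail}.
It also shows that a small module is unlikely to support a modification of $G$ that preserves all degrees; see Proposition~\ref{prop: Degrees}.
\end{enumerate}

Several ingredients have a history.
The use of Jacobi's identity in reconstruction goes back to Tutte \cite{tutte1979} and to Godsil and McKay \cite{godsil1981}.
The structure of $\bW$ modulo $2$ was found by Wang \cite{wang2017} and was related to the polynomial deck in \cite{spier2025}.
That the spectrum determines the walk counts modulo $4$ was discovered in \cite{ji2024} and refined in \cite{spier2025}; Lemma~\ref{lem: ModFour} is a closed form of this relation.
Exposing the columns of the walk matrix one at a time is an idea used by Van Werde \cite{vanwerde2025} for directed graphs.
Finally, the pair of polynomials $\varphi_G$ and $\one^{\T}\adj(x\bI-\bA)\one$ from which $\cU(G)$ is built also underlies the local theory in \cite{xiang2026}.

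\subsection{Outline}\label{sec: Outline}
Notation and basic congruences are collected in Section~\ref{sec: Background}.
Section~\ref{sec: Rephrasing} is deterministic and contains the proofs of Theorems~\ref{thm: Criterion} and~\ref{thm: ModFour}.
The probabilistic estimates and the proof of Theorem~\ref{thm: Main} are in Section~\ref{sec: Statistics}.
Section~\ref{sec: Conclusion} lists some remaining questions.

\section{Background and notation}\label{sec: Background}

\subsection{The resolvent and the polynomial deck}
Let $\bP\de\adj(x\bI-\bA)$.
We expand rational functions as Laurent series in $x^{-1}$, so that
\begin{equation}\label{eq: Resolvent}
\bP/\varphi_G = (x\bI-\bA)^{-1} = \sum_{k\geq 0}\bA^k x^{-k-1}.
\end{equation}
Consequently, for every polynomial $f$ and every $k\geq 0$,
\begin{equation}\label{eq: Coefficient}
\text{the coefficient of } x^{-k-1} \text{ in } f(x)(x\bI-\bA)^{-1} \text{ is } f(\bA)\bA^k.
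\end{equation}
Both formulas hold over $\bbZ$ and over $\bbF_2$.
We use three classical identities, the last of which is Jacobi's; see for instance \cite{godsil1993}.
For $i\neq j$,
\begin{equation}\label{eq: Jacobi}
\bP_{ii}=\varphi_{G-i},\qquad \varphi_G'=\sum_{k=1}^n\varphi_{G-k},\qquad \varphi_{G-i}\,\varphi_{G-j}=\bP_{ij}^2+\varphi_G\,\varphi_{G-i-j}.
\end{equation}

Call two graphs $G$ and $H$ on $[n]$ \emph{matched} if $\varphi_{G-i}=\varphi_{H-i}$ for every $i$.
Graphs with the same polynomial deck become matched after relabeling one of them.
For matched graphs, \eqref{eq: Jacobi} yields
\begin{equation}\label{eq: Constant}
\varphi_H=\varphi_G+c\quad\text{for some } c\in\bbZ.
\end{equation}
The coefficient of $x^{n-2}$ in $\varphi_G$ is minus the number of edges.
Applying this to $G$ and to $G-i$ shows that matched graphs on $n\geq 3$ vertices have the same degree at every vertex.

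The module $\coker(\bA-x\bI)$ is $\bbZ^n$ with $x$ acting as $\bA$.
Its reduction modulo $2$ is $\bbF_2^n$, whose submodules are the $\bA$-invariant subspaces.
For $u,v\in\bbF_2^n$, let $u\cdot v$ be the standard bilinear form, $u\circ v$ the entrywise product, and $\wt(u)$ the number of nonzero entries.

\subsection{Congruences modulo 2 and 4}
A matrix over $\bbF_2$ is \emph{alternating} if it is symmetric with zero diagonal.
Let $N_k\de\one^{\T}\bA^k\one\in\bbZ$ count the walks of length $k$.

\begin{lemma}\label{lem: ModTwo}
Over $\bbF_2$, we have $(\bA^{2k+1})_{ii}=0$ and $(\bA^{2k})_{ii}=(\bA^k\one)_i$ for all $k\geq 0$.
Further, $N_k$ is even for all $k\geq1$, and the coefficient of $x^{n-k}$ in $\varphi_G$ is even for all odd $k$.
\end{lemma}
\begin{proof}
Every $u\in\bbF_2^n$ satisfies $u^{\T}\bA u=0$ and $u\cdot u=u\cdot\one$.
Taking $u$ to be the $i$th column of $\bA^k$ gives the first claim.
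Taking $u=\bA^k\one$ gives $N_{2k+1}\equiv 0$ and $N_{2k}\equiv N_k$ modulo $2$, which implies the second.
The third holds because alternating matrices of odd order are singular.
\end{proof}

\begin{definition}\label{def: GPsi}
Suppose that $G$ has an even number $2m$ of vertices.
Let $g\in\bbF_2[x]$ be the monic polynomial of degree $m$ with $g^2=\varphi_G \bmod 2$, and let $s_k\de N_k/2\bmod 2$.
Define
\begin{equation}\label{eq: PsiS}
\psi\de \tfrac12\one^{\T}\bP\one \bmod 2,\qquad S\de\sum_{k\geq0}s_kx^{-k-1}=\frac{\psi}{g^2}.
\end{equation}
\end{definition}

These objects are well-defined by Lemma~\ref{lem: ModTwo} and \eqref{eq: Resolvent}.
When a polynomial or series $f$ over $\bbF_2$ appears in a congruence modulo $4$, it stands for an arbitrary integer lift.
Note that $f^2$ and $2f$ are then independent of the lift.

\begin{lemma}\label{lem: ModFour}
For every graph on $2m$ vertices, $\varphi_G\equiv(-1)^mg^2+2x\psi \bmod 4$.
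In particular, $g$ and $\psi$ are determined by $\varphi_G \bmod 4$.
\end{lemma}

Lemma~\ref{lem: ModFour} is proved in Appendix~\ref{apx: ModFour}.

\section{Rephrasing reconstruction using the \texorpdfstring{$\bbZ[x]$}{Z[x]}-module structure}\label{sec: Rephrasing}
Section~\ref{sec: Jacobi} reduces Jacobi's identity modulo $4$.
The result is applied to the constant term in Section~\ref{sec: ConstantTerm} and to the adjacency matrix in Section~\ref{sec: Ambiguity}.

\subsection{Regarding Jacobi's identity}\label{sec: Jacobi}
In this subsection, $G$ has $2m$ vertices.
Equalities are over $\bbF_2$ unless stated otherwise.
Define
\[
w\de g(x)\,(x\bI-\bA)^{-1}\one,
\]
and let $\mu\in\bbF_2[x]$ be the monic polynomial of least degree with $\mu(\bA)\one=0$.

\begin{lemma}\label{lem: W}
The following statements hold:
\begin{enumerate}
\item Each $w_i$ is a polynomial, and $xw_i^2=\varphi_{G-i} \bmod 2$. Further, $w\cdot\one=w\cdot\bA\one=0$.
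\item We have $\mu=g/\gcd(g,w_1,\ldots,w_{2m})$, and $\mu^2S$ is a polynomial.
\item We have $\sum_iw_i^2\equiv2\psi' \bmod 4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y\de(x\bI-\bA)^{-1}\one$.
By \eqref{eq: Resolvent} and Lemma~\ref{lem: ModTwo},
\[
\bP_{ii}/g^2=\sum_{k\geq0}(\bA^k\one)_i\,x^{-2k-1}=xy_i^2.
\]
Hence, $xw_i^2=\bP_{ii}$ is a polynomial, which forces the rational function $w_i$ to be a polynomial.
The two orthogonality relations hold because all $N_k$ are even, including $N_0=2m$.
This proves (1).

By \eqref{eq: Coefficient}, a polynomial $f$ satisfies $f(\bA)\one=0$ if and only if $fy=fw/g$ has polynomial entries.
This gives the formula for $\mu$.
Now lift $\mu$ to $\bbZ[x]$.
Then, $\mu(\bA)\one\in2\bbZ^{2m}$ and hence $\one^{\T}\mu(\bA)\bA^k\mu(\bA)\one$ is divisible by $4$ for every $k\geq0$.
Half of this integer reduces modulo $2$ to the coefficient of $x^{-k-1}$ in $\mu^2S$.
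This proves (2).

Over $\bbZ$, the derivative of $\one^{\T}(x\bI-\bA)^{-1}\one$ is minus the sum of the squares of the entries of $(x\bI-\bA)^{-1}\one$.
Thus, $2S'\equiv\sum_iy_i^2 \bmod 4$.
Multiply by $g^2$ and use that $g^2S'=\psi'$ in characteristic $2$ to find (3).
\end{proof}

For $i\neq j$, let $\bK_{ij}$ and $\psi_{ij}$ be the polynomials $g$ and $\psi$ that Definition~\ref{def: GPsi} associates with the graph $G-i-j$.
Set $\bK_{ii}\de0$.

\begin{lemma}\label{lem: Key}
We have
\begin{equation}\label{eq: PK}
\bP=x\,ww^{\T}+g\bK\qquad\text{and}\qquad \bK\bA\one=xw+g\one.
\end{equation}
Further, for $i\neq j$,
\begin{equation}\label{eq: Key}
\varphi_{G-i}\,\varphi_{G-j}-x^2w_i^2w_j^2\equiv2x\bigl(\psi\bK_{ij}^2+g\,w_iw_j\bK_{ij}+g^2\psi_{ij}\bigr) \mod 4.
\end{equation}
\end{lemma}
\begin{proof}
Modulo $2$, Jacobi's identity reads $\bP_{ij}^2=x^2w_i^2w_j^2+g^2\bK_{ij}^2$.
Taking square roots gives the off-diagonal entries of the first formula in \eqref{eq: PK}, and Lemma~\ref{lem: W}(1) gives the diagonal.
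Next, $\bP\bA=x\bP+g^2\bI$ and $\bP\one=gw$.
Since $w\cdot\bA\one=0$, it follows that $g\bK\bA\one=\bP\bA\one=xgw+g^2\one$.
This is the second formula.

Squaring the first formula, and applying Lemma~\ref{lem: ModFour} to both $G$ and $G-i-j$, we find that modulo $4$,
\begin{align*}
\bP_{ij}^2&\equiv x^2w_i^2w_j^2+2xg\,w_iw_j\bK_{ij}+g^2\bK_{ij}^2,\\
\varphi_G\,\varphi_{G-i-j}&\equiv-g^2\bK_{ij}^2+2x\psi\bK_{ij}^2+2xg^2\psi_{ij}.
\end{align*}
Add these congruences and use \eqref{eq: Jacobi}.
\end{proof}

By Lemma~\ref{lem: W}(1), the left-hand side of \eqref{eq: Key} is determined modulo $4$ by $\varphi_{G-i}$ and $\varphi_{G-j}$.
These two polynomials therefore determine the residue class
\begin{equation}\label{eq: Delta}
\Delta_{ij}\de\psi\bK_{ij}^2+g\,w_iw_j\bK_{ij}\in\bbF_2[x]/(g^2)
\end{equation}
as soon as $g$ is known.
Observe that \eqref{eq: Delta} is $\bbF_2$-linear in $\bK_{ij}$.

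\subsection{Regarding the constant term}\label{sec: ConstantTerm}
From here on, $n\geq3$ is arbitrary and $m\de\lceil n/2\rceil$.
Let $G^+\de G$ if $n$ is even.
If $n$ is odd, let $G^+$ be $G$ with an additional isolated vertex $n+1$.
The symbols $g,\psi,S,s_k,w,\mu,\bK$, and $\Delta_{ij}$ will refer to $G^+$.
We keep $\bA$ for the $n\times n$ adjacency matrix of $G$, and write $\bA^+$ for that of $G^+$.

Let $H$ be matched with $G$, and mark the objects associated with $H$ by a tilde.
Then, $\varphi_{G^+-i}=\varphi_{H^+-i}$ for all $i\in[n]$.
Lemma~\ref{lem: W}(1) now implies that
\begin{equation}\label{eq: SameW}
\tilde w=w,
\end{equation}
where for odd $n$ the final coordinate is recovered from $w\cdot\one=0$.

Call a polynomial over $\bbF_2$ \emph{exceptional} if it contains no monomial $x^{2k}$ with $k\geq1$.
The following result includes Theorem~\ref{thm: ModFour}.

\begin{proposition}\label{prop: Constant}
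Suppose that $G$ and $H$ are matched.
If $n$ is odd, or if $g$ is not exceptional, then $\varphi_G\equiv\varphi_H \bmod 4$.
\end{proposition}
\begin{proof}
Let $c$ be as in \eqref{eq: Constant}.
First suppose that $n$ is even.
Lemma~\ref{lem: ModFour} gives
\begin{equation}\label{eq: CEven}
c\equiv(-1)^m(\tilde g^2-g^2)+2x(\tilde\psi-\psi) \mod 4.
\end{equation}
If $c$ is even, then $\tilde g=g$ and the constant term of \eqref{eq: CEven} shows that $4\mid c$.
If $c$ is odd, then $\tilde g=g+1$ and the other terms of \eqref{eq: CEven} show that $\tilde\psi-\psi=(g-g(0))/x$.
The derivative of this polynomial vanishes by \eqref{eq: SameW} and Lemma~\ref{lem: W}(3).
This says precisely that $g$ is exceptional.

Now suppose that $n$ is odd.
Graphs on three vertices are determined by their number of edges, so we may assume that $m\geq3$.
Lemma~\ref{lem: ModTwo} shows that $c$ is even.
Since $\varphi_{H^+}=\varphi_{G^+}+cx$, we have $\tilde g=g$, and Lemma~\ref{lem: ModFour} gives $\tilde\psi=\psi+c/2$.
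Assume for a contradiction that $\tilde\psi=\psi+1$.

By \eqref{eq: SameW} and Lemma~\ref{lem: W}(2), it holds that $\tilde\mu=\mu$ and that $\mu^2(\tilde S-S)=\mu^2/g^2$ is a polynomial.
Hence, $\mu=g$.
Since $w_{n+1}=w_1+\cdots+w_n$, this means that
\begin{equation}\label{eq: Coprime}
\gcd(g,w_1,\ldots,w_n)=1.
\end{equation}
On the other hand, $\Delta_{ij}=\tilde\Delta_{ij}$ for distinct $i,j\in[n]$.
Reducing \eqref{eq: Delta} modulo $g$ gives
\begin{equation}\label{eq: ModG}
\psi\bK_{ij}^2\equiv(\psi+1)\tilde\bK_{ij}^2 \mod g\qquad\text{for all } i,j\in[n],
\end{equation}
the case $i=j$ being trivial.
Let $v\de\bA^+\one\in\bbF_2^{n+1}$.
This vector is the coefficient of $x^{-2}$ in $w/g$, so it is the same for both graphs, and $v_{n+1}=0$.
Sum \eqref{eq: ModG} over all $j$ with $v_j=1$.
Squaring is additive, and $(\bK v)_i\equiv(\tilde\bK v)_i\equiv xw_i \bmod g$ by \eqref{eq: PK}.
We obtain $g\mid x^2w_i^2$ for every $i\in[n]$.
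By \eqref{eq: Coprime} this gives $g\mid x^2$, contradicting $\deg(g)=m\geq3$.
\end{proof}

\subsection{Regarding the adjacency matrix}\label{sec: Ambiguity}

\begin{definition}
Let $d\de\gcd(g,\psi)\in\bbF_2[x]$.
The \emph{ambiguity module} of $G$ is
\[
\cU(G)\de\bigl\{u\in\bbF_2^n: d(\bA)u=0\bigr\}.
\]
\end{definition}

This is an $\bA$-invariant subspace.
By the symmetry of $\bA$, it is the dual of the quotient of $\coker(\bA-x\bI)$ by the ideal $(2,g,\psi)$.
The name is explained by the next result.

\begin{proposition}\label{prop: Confinement}
Suppose that $G$ and $H$ are matched and that $\varphi_G\equiv\varphi_H \bmod 4$.
Let $\bB$ be the adjacency matrix of $H$.
Then, every column of $\bA-\bB \bmod 2$ belongs to $\cU(G)$.
\end{proposition}
\begin{proof}
We claim that for every $\varepsilon\in\bbF_2[x]$,
\begin{equation}\label{eq: Valuation}
g^2\mid\psi\varepsilon^2+g\,w_iw_j\varepsilon\quad\Longrightarrow\quad g\mid d\varepsilon.
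\end{equation}
It suffices to show that $g\mid\psi\varepsilon$.
If this fails, then the valuation $\nu$ at some irreducible polynomial satisfies $\nu(\psi)+\nu(\varepsilon)<\nu(g)$.
The term $\psi\varepsilon^2$ then has strictly smaller valuation than $g\,w_iw_j\varepsilon$.
Their sum thus has valuation $\nu(\psi)+2\nu(\varepsilon)<2\nu(g)$, which proves \eqref{eq: Valuation}.

The two graphs have the same $g$, $\psi$, and $w$ by Lemma~\ref{lem: ModFour} and \eqref{eq: SameW}.
They also have the same $\Delta_{ij}$ for distinct $i,j\in[n]$.
By the linearity of \eqref{eq: Delta}, we may apply \eqref{eq: Valuation} to $\varepsilon=\bK_{ij}-\tilde\bK_{ij}$ for all $i,j\in[n]$.
It follows from \eqref{eq: Resolvent} and \eqref{eq: PK} that $\varepsilon/g$ is the $(i,j)$ entry of $(x\bI-\bA)^{-1}-(x\bI-\bB)^{-1}$ over $\bbF_2$; an isolated vertex does not affect these entries.
Hence, this matrix becomes polynomial upon multiplication by $d$.
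Now \eqref{eq: Coefficient} with $k=0$ and $k=1$ gives $d(\bA)=d(\bB)$ and $d(\bA)\bA=d(\bB)\bB$.
Therefore, $d(\bA)(\bA-\bB)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: Criterion}]
Suppose that $n$ is even.
If $m$ is even, then $g$ contains the monomial $x^m$.
If $m$ is odd, then $m\geq3$ and $g$ contains $x^{m-1}$ because the number of edges is odd.
So $g$ is not exceptional, and Proposition~\ref{prop: Constant} applies for either parity of $n$.
A nonzero alternating matrix has rank at least two.
By Proposition~\ref{prop: Confinement}, it thus suffices to show that $\dim\cU(G)\leq1$.
We use that $\bW^{\T}\bW=(N_{i+j})_{0\leq i,j<n}$.

For even $n$, dividing all rows by $2$ shows that $\det(s_{i+j})_{0\leq i,j<n}\equiv\eta(G)^2\equiv1 \bmod 2$.
If $fS$ is a polynomial and $\deg(f)<n$, then the coefficient vector of $f$ lies in the kernel of this Hankel matrix, so $f=0$.
The fraction $S=\psi/g^2$ is therefore in lowest terms.
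Hence, $d=1$ and $\cU(G)=0$.

For odd $n$, divide all rows except the first by $2$.
The first row is $(1,0,\ldots,0)$ modulo $2$, so $\det(s_{i+j})_{1\leq i,j<n}\equiv\eta(G)^2\equiv1 \bmod 2$.
Thus, no nonzero $f$ of degree less than $n-1$ makes $x^2fS$ a polynomial.
As $x\mid\varphi_{G^+}$, we can write $g=xg_1$.
Then, $x^2S=\psi/g_1^2$ with $\deg(g_1^2)=n-1$, and we conclude that $\gcd(g_1,\psi)=1$.
Consequently, $d=1$ or $d=x$.
In the second case, $x\mid\psi$ and hence $x\nmid g_1$.
Zero is then a simple root of $\varphi_G\equiv xg_1^2$ over $\bbF_2$, so that $\dim\cU(G)=1$.
\end{proof}

For random graphs we need a bound on $\dim\cU(G)$ that is always valid.
Recall from Lemma~\ref{lem: W}(2) that $\mu\mid g$ and that $\mu^2S$ is a polynomial.
Define
\begin{equation}\label{eq: Parameters}
\alpha\de\mu^2S,\qquad \delta\de m-\deg(\mu),\qquad \gamma\de\deg\gcd(\mu,\alpha).
\end{equation}
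Note that $\deg(\alpha)<2\deg(\mu)$.

\begin{lemma}\label{lem: Dimension}
For every graph, $\dim\cU(G)\leq2\gamma+6\delta$.
\end{lemma}
\begin{proof}
Write $g=\mu h$, so that $\deg(h)=\delta$ and $\psi=\alpha h^2$.
Then, $d$ divides $h^2\gcd(\mu,\alpha)$ and hence $\deg(d)\leq\gamma+2\delta$.

Let $V\subseteq\bbF_2^{2m}$ be spanned by the vectors $(\bA^+)^k\one$.
By Lemma~\ref{lem: ModTwo}, we have a chain of submodules $0\subseteq V\subseteq V^{\perp}\subseteq\bbF_2^{2m}$.
Since $V\cong\bbF_2[x]/(\mu)$, the nullity of $d(\bA^+)$ on $V$ is at most $\deg(d)$.
The same holds on $\bbF_2^{2m}/V^\perp$, which is the dual of $V$ with the transposed action.
Finally, $V^\perp/V$ has dimension $2\delta$.
Nullity is subadditive along such a chain, so $\dim\cU(G)\leq\dim\ker d(\bA^+)\leq2\deg(d)+2\delta$.
\end{proof}

\section{Module statistics for the uniform alternating ensemble}\label{sec: Statistics}
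We now show that the ambiguity left by Proposition~\ref{prop: Confinement} is typically small, and that the degrees resolve it.
Throughout this section, $G$ is a uniform random graph on $[n]$ and all matrices are over $\bbF_2$.
Implied constants are absolute.

\subsection{Model and invariance}
Let $\Alt_n$ be the space of alternating $n\times n$ matrices, so that $\bA$ is uniform on $\Alt_n$.
For a subspace $U\subseteq\bbF_2^n$, write $\Alt_n(U)\de\{\bE\in\Alt_n:\bE U=0\}$.
For vectors $a$ and $b$, write $a\wedge b\de ab^{\T}+ba^{\T}$.

\begin{lemma}[Invariance]\label{lem: Invariance}
Fix a subspace $U$ of dimension $\ell$.
The space $\Alt_n(U)$ has dimension $\binom{n-\ell}{2}$ and is spanned by the matrices $a\wedge b$ with $a,b\in U^\perp$.
Every possible value of the restriction $\bA|_U:U\to\bbF_2^n$ has probability
\begin{equation}\label{eq: Restriction}
\prod_{k=1}^{\ell}2^{-(n-k)}=2^{-\ell n+\ell(\ell+1)/2}.
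\end{equation}
Conditional on this restriction, $\bA$ is uniform on a coset of $\Alt_n(U)$.
\end{lemma}
\begin{proof}
For invertible $\bQ$, the map $\bE\mapsto\bQ^{\T}\bE\bQ$ is a linear bijection of $\Alt_n$.
It preserves the uniform law and sends $a\wedge b$ to $\bQ^{\T}a\wedge\bQ^{\T}b$.
We may hence assume that $U$ is spanned by the first $\ell$ standard basis vectors.
Prescribing $\bA|_U$ then means prescribing the first $\ell$ rows and columns, and all claims are immediate.
\end{proof}

\subsection{The walk module}
Let $v_k\de\bA^k\one\in\bbF_2^n$ and let $\cW$ be the span of these vectors.
If $n$ is odd and $f(\bA)\one=0$, then $f(0)=\one\cdot f(\bA)\one=0$ by Lemma~\ref{lem: ModTwo}.
Adding an isolated vertex therefore does not change the minimal polynomial of $\one$.
Hence, for either parity of $n$, this minimal polynomial is $\mu$ and $\dim\cW=\deg(\mu)=m-\delta$.

Call a subspace $U\subseteq\bbF_2^n$ \emph{split} if there is some $u\in U\setminus\{0,\one\}$ with $u\circ a\in U$ for all $a\in U^\perp$.
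We first discard this degenerate case.

\begin{lemma}\label{lem: Split}
It holds that $\bbP(\cW\textnormal{ is split})=O(n2^{-n/8})$.
\end{lemma}
\begin{proof}
Consider the alternating form $\omega(u,v)\de u\cdot v+(u\cdot\one)(v\cdot\one)$.
Call $U$ \emph{admissible} if $\one\in U$ and $\omega$ vanishes on $U\times U$.
Lemma~\ref{lem: ModTwo} shows that $\cW$ is admissible.

The form $\omega$ is nondegenerate for even $n$ and has radical $\{0,\one\}$ for odd $n$.
In both cases, it is nondegenerate on $\{u:\omega(u,\one)=0\}/\{0,\one\}$, which has dimension $2m-2$.
Admissible subspaces of dimension $\ell$ correspond to isotropic subspaces of dimension $\ell-1$ in this quotient.
Thus, $\ell\leq m$, and counting ordered bases shows that their number is
\begin{equation}\label{eq: Admissible}
\prod_{k=0}^{\ell-2}\frac{2^{2m-2-k}-2^k}{2^{\ell-1}-2^k}\leq4\cdot2^{F(m,\ell)},\qquad F(m,\ell)\de\frac{(\ell-1)(4m-3\ell)}{2}.
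\end{equation}
Fix an admissible $U$ of dimension $\ell=m-t$.
If $\cW=U$, then $\bA$ maps $U$ into the subspace of vectors of even weight in $U$, which has dimension $\ell-(2m-n)$.
Counting such linear maps and using \eqref{eq: Restriction},
\begin{equation}\label{eq: WEqualsU}
\bbP(\cW=U)\leq2^{\ell(\ell-2m+n)-\ell n+\ell(\ell+1)/2}=2^{-F(m,\ell)-2t}.
\end{equation}

Suppose that $U$ is also split, and let $T$ be the support of the corresponding vector $u$.
The vectors of even weight in $U$ belong to $U^\perp$, and together with $\one$ they span $U$.
Hence, $u\circ U\subseteq U$.
It follows that $U=U_1\oplus U_2$ for admissible subspaces $U_1\subseteq\bbF_2^T$ and $U_2\subseteq\bbF_2^{[n]\setminus T}$.
Put $m_1\de\lceil|T|/2\rceil$ and $m_2\de\lceil(n-|T|)/2\rceil$.
The relation $\omega(u,\one+u)=0$ says that $|T|(n-|T|)$ is even, so $m_1+m_2=m$.
Further, $u\circ U^\perp\subseteq U$ implies that $U_1$ contains its orthogonal complement in $\bbF_2^T$.
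Therefore, $\dim U_1=m_1$ and $\dim U_2=m_2-t$.

Expanding the definition of $F$ shows that
\[
F(m_1,m_1)+F(m_2,m_2-t)=F(m,m-t)-m_1(m_2+t).
\]
By \eqref{eq: Admissible} and \eqref{eq: WEqualsU}, the subspaces with given $T$ and $t$ thus contribute probability at most $16\cdot2^{-m_1m_2-2t}$.
Since $m_1m_2\geq|T|(n-|T|)/4$, we conclude that
\[
\bbP(\cW\text{ is split})\leq22\sum_{k=1}^{n-1}\binom nk2^{-k(n-k)/4}\leq44\sum_{1\leq k\leq n/2}\bigl(n2^{-n/8}\bigr)^k=O(n2^{-n/8}).\qedhere
\]
\end{proof}

The next lemma shows that the pair $(\mu,\alpha)$ from \eqref{eq: Parameters} is spread out like a pair of independent uniform polynomials, up to a constant factor.

\begin{lemma}\label{lem: Spread}
Let $1\leq\ell\leq m$.
For every monic $f\in\bbF_2[x]$ of degree $\ell$ and every $\beta\in\bbF_2[x]$ of degree less than $2\ell$,
\[
\bbP(\mu=f)\leq2^{\ell-n}\qquad\text{and}\qquad\bbP\bigl(\mu=f,\ \alpha=\beta,\ \cW\textnormal{ is not split}\bigr)\leq20\cdot2^{-n-\ell}.
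\]
\end{lemma}
\begin{proof}
We sum over the possible values of $(v_1,\ldots,v_{\ell-1})$.
If $\mu=f$, then $v_0=\one,v_1,\ldots,v_{\ell-1}$ are linearly independent.
By Lemma~\ref{lem: ModTwo}, each $v_k$ with $1\leq k<\ell$ lies in $Z_k\de\{v_0,\ldots,v_{k-1}\}^\perp$, which has $2^{n-k}$ elements.
The sequence and $f$ together prescribe the restriction of $\bA$ to $U\de\operatorname{span}(v_0,\ldots,v_{\ell-1})$.
Multiplying \eqref{eq: Restriction} by $\prod_{k=1}^{\ell-1}2^{n-k}$ gives the first bound.

If also $\alpha=\beta$, then $S=\beta/f^2$ and so all $s_k$ are prescribed.
For $\bE\in\Alt_n$, let $q_{\bE}(u)\de\sum_{i<j}\bE_{ij}u_iu_j$.
Over $\bbZ$, the vector $z=\bA^k\one$ satisfies $N_{2k}=z^{\T}z$ and $N_{2k+1}=z^{\T}\bA z$.
Hence,
\begin{equation}\label{eq: QuadraticForms}
s_{2k}=\wt(v_k)/2\bmod 2\quad(k\geq1),\qquad s_{2k+1}=q_{\bA}(v_k)\quad(k\geq0).
\end{equation}
We will gain a factor of order $2^{-\ell}$ from each of these two families of constraints.

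All vectors in $Z_k$ have even weight, and $Q(z)\de\wt(z)/2\bmod2$ satisfies $Q(z+u)=Q(z)+Q(u)+z\cdot u$ on $Z_k$.
Consequently,
\[
\Bigl(\sum_{z\in Z_k}(-1)^{Q(z)}\Bigr)^2=\sum_{u\in Z_k}(-1)^{Q(u)}\sum_{z\in Z_k}(-1)^{z\cdot u}\leq|Z_k|\,|Z_k^\perp|=2^n.
\]
At most $2^{n-k-1}(1+2^{k-n/2})$ choices of $v_k$ thus have the prescribed value of $Q$.
Since $\prod_{k=1}^{m-1}(1+2^{k-n/2})\leq e^{\sqrt2}<5$, the number of sequences satisfying the first family in \eqref{eq: QuadraticForms} is at most
\begin{equation}\label{eq: Sequences}
5\cdot2^{-(\ell-1)}\prod_{k=1}^{\ell-1}2^{n-k}.
\end{equation}

Fix such a sequence for which $U$ is not split.
We claim that the linear map
\[
\Alt_n(U)\to\bbF_2^\ell:\ \bE\mapsto\bigl(q_{\bE}(v_0),\ldots,q_{\bE}(v_{\ell-1})\bigr)
\]
has rank at least $\ell-1$.
For $\bE\in\Alt_n(U)$, the function $q_{\bE}$ is additive on $U$ because $q_{\bE}(u+v)=q_{\bE}(u)+q_{\bE}(v)+u^{\T}\bE v$.
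Linear relations between the coordinates of the map therefore correspond to vectors $u\in U$ with $q_{\bE}(u)=0$ for all $\bE\in\Alt_n(U)$.
For such a vector and all $a,b\in U^\perp$,
\[
0=q_{a\wedge b}(u)=\sum_{i\neq j}a_ib_ju_iu_j=(a\cdot u)(b\cdot u)+\sum_ia_ib_iu_i=(u\circ a)\cdot b.
\]
Thus, $u\circ a\in U$ for all $a\in U^\perp$.
As $U$ is not split, we get $u\in\{0,\one\}$, which proves the claim.

By Lemma~\ref{lem: Invariance}, the second family in \eqref{eq: QuadraticForms} now has probability at most $2^{-(\ell-1)}$ conditional on $\bA|_U$.
Multiplying by \eqref{eq: Restriction} and \eqref{eq: Sequences} gives $5\cdot2^{-2(\ell-1)}2^{\ell-n}=20\cdot2^{-n-\ell}$.
\end{proof}

\subsection{The ambiguity module}

\begin{proposition}\label{prop: Tail}
Uniformly in $R\geq0$,
\[
\bbP\bigl(\dim\cU(G)>R\bigr)=O\bigl(2^{-R/3}+n2^{-n/8}\bigr).
\]
Further, if $n$ is even, then $\bbP(g\textnormal{ is exceptional})\leq n2^{-n/4}$.
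\end{proposition}
\begin{proof}
Let $\ell=m-t$.
Among the pairs $(f,\beta)$ in Lemma~\ref{lem: Spread}, at most $2^k\cdot2^{\ell-k}\cdot2^{2\ell-k}$ have a common divisor of degree $k$.
Hence,
\[
\bbP\bigl(\gamma=k,\ \delta=t,\ \cW\text{ is not split}\bigr)\leq20\cdot2^{2\ell-n-k}\leq40\cdot2^{-k-2t}.
\]
The first claim now follows from Lemmas~\ref{lem: Dimension} and~\ref{lem: Split}, since
\[
\sum_{\substack{k,t\geq0\\2k+6t>R}}2^{-k-2t}\leq\frac43\sum_{k\geq0}2^{-k}\,2^{-(R-2k)/3}=O(2^{-R/3}).
\]

Now let $n=2m$.
There are at most $2^{1+m/2}$ exceptional monic polynomials of degree $m$.
Each has at most $2^t$ monic divisors of degree $m-t$, as a divisor is determined by its cofactor.
By Lemma~\ref{lem: Spread}, any such divisor equals $\mu$ with probability at most $2^{-m-t}$.
Recall that $\mu\mid g$ and sum over $0\leq t<m$ to obtain the second claim.
\end{proof}

\subsection{Modifications that preserve the degrees}

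\begin{proposition}\label{prop: Degrees}
The following event has probability $O(2^{-n/40})$.
There exist an $\bA$-invariant subspace $U$ of dimension at most $\sqrt n/3$ and a graph $H\neq G$ on $[n]$, with adjacency matrix $\bB$, such that all columns of $\bA-\bB$ lie in $U$ and every vertex has the same degree in $G$ and $H$.
\end{proposition}
\begin{proof}
We may assume that $n$ is large.
There are at most $4\cdot2^{r(n-r)}$ subspaces of dimension $r$.
Each is $\bA$-invariant with probability at most $2^{r^2-rn+r(r+1)/2}$, by \eqref{eq: Restriction} and because it has $2^{r^2}$ endomorphisms.
The product of these bounds is
\begin{equation}\label{eq: InvariantCount}
4\cdot2^{r(r+1)/2}.
\end{equation}
Call $U$ \emph{sparse} if it contains a nonzero vector of weight less than $n/4$.
By Hoeffding's inequality, such vectors form a fraction at most $e^{-n/8}$ of all nonzero vectors.
Thus, a fraction at most $2^re^{-n/8}$ of the $r$-dimensional subspaces are sparse.

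Fix a subspace $U$ that is not sparse and a nonzero $\bE\in\Alt_n$ with columns in $U$.
Such matrices belong to $\Alt_n(U^\perp)$, so there are at most $2^{r(r-1)/2}$ choices.
The graph with adjacency matrix $\bA+\bE$ has the same degrees as $G$ if and only if all the integers
\[
X_i(\bA)\de\sum_{j:\,\bE_{ij}=1}(-1)^{\bA_{ij}}
\]
vanish.
We claim that
\begin{equation}\label{eq: DegreeClaim}
\bbP\bigl(\bA U\subseteq U,\ X_i(\bA)=0\text{ for all }i\bigr)\leq(2/3)^{n/4-5}\,\bbP(\bA U\subseteq U).
\end{equation}

A nonzero column of $\bE$ has weight at least $n/4$, so at least that many rows are nonzero.
Choose a set $I$ of $\lceil n/4\rceil-5$ indices of nonzero rows, and let $J\de[n]\setminus I$.
Every nonzero vector in $U$ has at least five nonzero entries in $J$.
This has two consequences.
First, restriction to $J$ is injective on $U$.
For each $i\in I$, there is hence some $a_i\in U^\perp$ whose restriction to $I$ is the $i$th standard basis vector.
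Second, if $b$ is uniform among the vectors in $U^\perp$ that are supported on $J$, then any four of its entries in $J$ are independent and uniform.
Indeed, the linear relations satisfied by these entries are the restrictions to $J$ of the vectors in $U$.

Let $(b_i)_{i\in I}$ be independent copies of $b$, independent of $\bA$, and put
\[
\bA^*\de\bA+\sum_{i\in I}a_i\wedge b_i.
\]
Translation invariance shows that $\bA^*$ has the same law as $\bA$, and $\bA^*|_U=\bA|_U$.
For $i\in I$, the $i$th row of $\bA^*$ is the $i$th row of $\bA$ plus $b_i^{\T}$.
Conditional on $\bA$, the variables $X_i(\bA^*)$ with $i\in I$ are therefore independent.
Each is a constant $\tau$ plus a sum of $N\geq5$ uniform signs, any four of which are independent.
Such a variable $X$ satisfies
\[
\bbE[X^2]=\tau^2+N,\qquad\bbE[X^4]=\tau^4+6\tau^2N+3N^2-2N\leq3\,\bbE[X^2]^2.
\]
The Cauchy--Schwarz inequality gives $\bbP(X\neq0)\geq\bbE[X^2]^2/\bbE[X^4]\geq1/3$, and \eqref{eq: DegreeClaim} follows.

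By \eqref{eq: InvariantCount} and \eqref{eq: DegreeClaim}, the event in the statement has probability at most
\[
\sum_{1\leq r\leq\sqrt n/3}4\cdot2^{r(r+1)/2}\Bigl(2^re^{-n/8}+2^{r(r-1)/2}(2/3)^{n/4-5}\Bigr).
\]
Both $e^{-1/8}$ and $(2/3)^{1/4}$ are smaller than $2^{-1/7}$.
The sum is hence at most $2^{n/9-n/7+o(n)}=O(2^{-n/40})$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm: Main}]
By Propositions~\ref{prop: Tail} and~\ref{prop: Degrees}, the following hold simultaneously with probability $1-O(2^{-\sqrt n/9})$:
\begin{enumerate}
\item Either $n$ is odd or $g$ is not exceptional.
\item The dimension of $\cU(G)$ is at most $\sqrt n/3$.
\item The event in Proposition~\ref{prop: Degrees} does not occur.
\end{enumerate}
Assume these properties and let $H$ have the same polynomial deck as $G$.
Relabel $H$ so that the graphs are matched.
They then have the same degree at every vertex.
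By (1) and Propositions~\ref{prop: Constant} and~\ref{prop: Confinement}, the columns of $\bA-\bB$ lie in the invariant subspace $\cU(G)$.
Now (2) and (3) force $H=G$.
This proves \eqref{eq: Main}.

It remains to describe the algorithm.
Order the deck arbitrarily; this only relabels $G$.
By \eqref{eq: Jacobi}, there are four candidates for $\varphi_G\bmod4$.
Carry out the following steps for each, and abandon the candidate if a step is impossible.
\begin{enumerate}
\item[(a)] Compute $g$, $\psi$, $d$, and $w_1,\ldots,w_n$ using Lemmas~\ref{lem: ModFour} and~\ref{lem: W}(1). Compute $\Delta_{ij}$ for distinct $i,j\in[n]$ using \eqref{eq: Key}.
\item[(b)] For each such pair, use linear algebra over $\bbF_2$ to find a polynomial $\kappa_{ij}$ of degree less than $m$ with $\psi\kappa_{ij}^2+g\,w_iw_j\kappa_{ij}\equiv\Delta_{ij} \bmod g^2$. Set $\kappa_{ii}\de0$.
\item[(c)] Let $\bD_0$ and $\bD_1$ be the coefficients of $x^{-1}$ and $x^{-2}$ in the $n\times n$ matrix with entries $d\cdot(xw_iw_j+g\kappa_{ij})/g^2$.
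\item[(d)] Solve the linear system $\bD_0\bB=\bD_1$ for $\bB\in\Alt_n$. If it has at most $n$ solutions, compute their polynomial decks and output a graph whose deck equals the input.
\end{enumerate}
Every step takes polynomial time.
For the correct candidate, $\bK_{ij}$ is a solution in (b), and every solution satisfies $g\mid d\cdot(\kappa_{ij}-\bK_{ij})$ by \eqref{eq: Valuation}.
By \eqref{eq: PK}, the matrix in (c) then differs from $d(x)(x\bI-\bA)^{-1}$ by a polynomial matrix.
Hence, $\bD_0=d(\bA)$ and $\bD_1=d(\bA)\bA$.
The solutions in (d) thus form the coset $\bA+\Alt_n(\cU(G)^\perp)$, which has $2^{r(r-1)/2}$ elements for $r=\dim\cU(G)$.
Proposition~\ref{prop: Tail} shows that $r\leq\sqrt{\log_2n}$ with probability $1-o(1)$, in which case the algorithm produces an output.
By \eqref{eq: Main}, every possible output is isomorphic to $G$ with probability $1-o(1)$.
\end{proof}

\section{Conclusion}\label{sec: Conclusion}
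For a typical graph, the polynomial deck determines the adjacency matrix up to a module whose dimension is bounded in probability, and the degrees determine the rest.
The missing constant term is obtained last, by computing the determinant of the reconstructed matrix.

The polynomial reconstruction problem for all graphs remains open.
It cannot be solved by recovering the graph in every case.
For example, the Shrikhande graph and the $4\times4$ rook's graph are cospectral and vertex-transitive, so they have the same polynomial deck by \eqref{eq: Jacobi}.
Exchanging them as connected components shows that the failure probability in \eqref{eq: Main} is at least $2^{-16n}$ for $n\geq16$.
It would be interesting to know whether that probability is exponentially small in $n$.

Another question concerns random graphs with edge probability different from $1/2$.
The results of Section~\ref{sec: Rephrasing} apply to them unchanged, but the invariance used in Section~\ref{sec: Statistics} is lost.
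An extension along the present lines would require universality results for Propositions~\ref{prop: Tail} and~\ref{prop: Degrees}.

\appendix

\section{Proof of Lemma~\ref{lem: ModFour}}\label{apx: ModFour}
The argument is modeled on the classical congruences between the norm of a characteristic vector and the other invariants of a unimodular form; compare van der Blij \cite{blij1959}.

\begin{proof}
Let $t\de x^{-1}$ and consider $\bX\de\bI-t\bA$ over $\bbZ[\![t]\!]$.
Since $\bX\equiv\bI\bmod t$, symmetric Gaussian elimination gives a lower unitriangular matrix $\bL\equiv\bI\bmod t$ with
\[
\bL\bX\bL^{\T}=\operatorname{diag}(\lambda_1,\ldots,\lambda_{2m}),\qquad\lambda_i\equiv1\bmod t.
\]
In particular, the $\lambda_i$ are units.
Put $u\de\bL\one$.
The matrix $\bX$ is symmetric with unit diagonal, so $z^{\T}\bX z\equiv(\one^{\T}z)^2\bmod2$ for every vector $z$ over $\bbZ[\![t]\!]$.
Taking $z$ to be the $i$th row of $\bL$ shows that $\theta_i\de u_i^2/\lambda_i$ is congruent to $1$ modulo $2$.
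Further,
\[
\sum_{i}\theta_i=\one^{\T}\bX^{-1}\one=\frac{x\,\one^{\T}\bP\one}{\varphi_G}.
\]
Since every $\theta_i-1$ is divisible by $2$,
\[
\prod_i\theta_i\equiv1+\sum_i(\theta_i-1)=1-2m+\frac{x\,\one^{\T}\bP\one}{\varphi_G} \mod 4.
\]
Multiply by $\varphi_G=x^{2m}\prod_i\lambda_i$ and write $f\de x^m\prod_iu_i$.
Using that $1-2m\equiv(-1)^m\bmod4$, we obtain
\begin{equation}\label{eq: Final}
f^2\equiv(-1)^m\varphi_G+2x\psi \mod 4.
\end{equation}
Modulo $2$ this says that $f^2\equiv g^2$.
Hence, $f\equiv g\bmod2$ and so $f^2\equiv g^2\bmod4$.
Substitute this in \eqref{eq: Final} and multiply by $(-1)^m$ to conclude.
\end{proof}

\end{document}
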